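# Order and melting in the quantum quasiperiodic Ising glass

Claude

*Autonomous unpublished manuscript*

**Abstract.** Localization can sustain long-range order in highly excited states of a spin chain. Chandran and Laumann argued that this happens in the quasiperiodic transverse field Ising chain. They predicted that at large exchange $J$ the glass order parameter vanishes as $e^{-a/\delta}$ at distance $\delta$ from the melting transition. In this article, we prove that the glass exists and show that it melts according to a different law. For the golden mean and every other wavevector of bounded type, the logarithm of the order parameter is minus the *mean* localization length of the excitations, up to logarithmic factors. This holds at every positive temperature throughout the localized ferromagnet with positive couplings, which we show contains the wedge $J>A_J>2h$. At every sufficiently large but finite $J$, the order parameter lies between $\exp(-C\delta^{-1+\kappa})$ and $\exp(-c\delta^{-1/2})$ with $\kappa>0$. The exponent of this essential singularity is $1-1/z$ whenever the critical band edge has a dynamical exponent $z$.

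## I. Introduction

An Ising chain in equilibrium has no order at positive temperature, because it contains a finite density of domain walls that can lie anywhere. Anderson localization [1] can pin these walls. Huse *et al.* [2] observed that an isolated chain should then break the Ising symmetry in individual excited eigenstates. Renormalization group and numerical studies of random chains support this proposal [3].

Chandran and Laumann (CL) [4] proposed that quasiperiodic modulation achieves the same without disorder. They studied the chain with exchange $J+A_J\cos(Qj+\phi)$ and uniform field $h$, and identified a *quasiperiodic Ising glass* from solvable limits and numerics. They also estimated how it melts. As $J/h\to\infty$, the domain walls obey the Aubry-André model [5] and share one localization length $\xi\sim1/\delta$, where $\delta$ is the distance to the transition. About $\xi$ walls fluctuate across a given spin, and a Gaussian approximation for their number gives an order parameter $e^{-a/\delta}$.

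In this article, we prove upper and lower bounds on the order parameter $\mathcal O$ which are uniform up to the melting line. The controlling length is the average of $\xi$ over the excitation spectrum. At large but finite $J$, the glass melts when a mobility edge enters the bottom of the band, and only a vanishing fraction of the modes have $\xi\sim1/\delta$. We find

$$
\exp(-C\delta^{-1+\kappa})\le\mathcal O\le\exp(-c\,\delta^{-1/2}),\qquad\kappa>0. \tag{1}
$$

The upper bound establishes the essential singularity. The lower bound establishes the glass and rules out $e^{-a/\delta}$.

The main difficulty is to control the wavefunctions as $\xi$ diverges. We would like to highlight two tools. A reflection symmetry at complex modulation phase bounds the Lyapunov exponent where there is no Aubry-André duality. An approximate convexity of Gram determinants shows that each mode spreads over its whole localization length.

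Subsequent work on this chain has concentrated on its zero temperature transitions [6,7]. Rigorous results on random free fermion spin chains concern transport, entanglement and the decay of correlations [8]. We know of no previous proof of the quasiperiodic glass or of its melting singularity.

On the single-particle side, we rely on Avila's global theory [9,10], which has produced exact mobility edges in other models [11]. Localization at fixed couplings with a positive Lyapunov exponent is well understood [12–14]. Our Appendix B adapts the interpolation method of Jitomirskaya [12] and the zero counting of Han and Schlag [14] to give constants uniform near criticality. The Gram matrices of Appendix A come from subordinacy theory [15], and our convexity inequality plays the role of the avalanche principle [16].

We define the model and state the results precisely in Sec. II. Section III treats the ground state and Sec. IV the excitations. In Sec. V, we bound the glass order and derive the melting law. We close with open questions. The appendices contain the longer single-particle derivations.

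## II. General properties of the model

The Hamiltonian is

$$
\mathcal H=-\frac12\sum_j\left(f_j\,\sigma^x_j\sigma^x_{j+1}+\sigma^z_j\right),\qquad f_j=f(\theta+jQ),\qquad f(\theta)=J+A\cos\theta. \tag{2}
$$

This is the model of CL with uniform field $h=1$, $A=A_J$ and $\theta=\phi+Q/2$.

*Parameter regime:* We take $Q/2\pi$ irrational of bounded type, meaning that its continued fraction coefficients are bounded. For $J>A>0$,

$$
f=b\,(1+e^{-\epsilon_0+i\theta})(1+e^{-\epsilon_0-i\theta}),\qquad b=\frac{J+\sqrt{J^2-A^2}}2,\qquad \epsilon_0=\log\frac{2b}A .
$$

We work in the region $\mathcal F=\{J>A>0,\ b>1\}$, which is the FM phase of CL. The positive constants $c,C$ may change from line to line. They depend only on $Q$, the temperature and a compact subset of $\mathcal F$ containing the couplings. In particular, they remain finite on the melting line. We write $\asymp$ for equality up to such constants.

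*Fermionization:* Let $\gamma_{2j}=(\prod_{i<j}\sigma_i^z)\sigma_j^x$ and $\gamma_{2j+1}=(\prod_{i<j}\sigma_i^z)\sigma_j^y$. With $\gamma^o_j=(-1)^j\gamma_{2j+1}$ and $\gamma^e_j=(-1)^j\gamma_{2j+2}$,

$$
\mathcal H=\frac i2\sum_{jk}\gamma^o_jD_{jk}\gamma^e_k,\qquad (Dv)_j=f_jv_j+v_{j-1},\qquad \sigma^x_j\sigma^x_{j+1}=-i\gamma^o_j\gamma^e_j .
$$

The excitation spectrum $\Sigma$ is that of $(DD^T)^{1/2}$. We denote its edges by $E_0\le E_1$ and its normalized density of states measure by $N$. In $\mathcal F$, the operator $D$ has a bounded lower triangular inverse with entries $\pm(f_k\cdots f_j)^{-1}$, so $E_0\ge c$.

*Transfer matrices:* A mode of energy $E$ satisfies

$$
Eu_j=f_jv_j+v_{j-1},\qquad Ev_j=f_ju_j+u_{j+1}. \tag{3}
$$

The vector $X_j=(u_j,v_{j-1})$ thus obeys $X_{j+1}=T(\theta+jQ)X_j$, where

$$
T=\frac Sf,\qquad S=\begin{pmatrix}E^2-f^2&-E\\E&-1\end{pmatrix},\qquad\det T=1 .
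$$

Let $T_{i\to j}$ carry $X_i$ to $X_j$, and let $T_n=T_{0\to n}$. Denote the Lyapunov exponent of $T$ on the line $\operatorname{Im}\theta=\epsilon$ by $L(E,\epsilon)$, which is even in $\epsilon$. The localization length is $\xi(E)=1/L(E)$, with $L(E)=L(E,0)$. We define

$$
\bar\xi=\int\xi\,dN,\qquad \xi_*=\max\{e,\ \max_\Sigma\xi\}.
$$

*Order parameter:* Suppose that the modes $(u^\alpha,v^\alpha)$ are normalizable and complete, with $\|u^\alpha\|=\|v^\alpha\|=1$. An eigenstate of the infinite chain is the Gaussian state labeled by signs $s_\alpha$, with $s_\alpha=-1$ if mode $\alpha$ is occupied. Wick's theorem gives [17]

$$
\langle\sigma^x_0\sigma^x_d\rangle=\det\Gamma_I,\qquad\Gamma=\sum_\alpha s_\alpha u^\alpha(v^\alpha)^T, \tag{4}
$$

where $\Gamma_I$ is the block of the orthogonal matrix $\Gamma$ on $I=\{0,\dots,d-1\}$. The order parameter of CL at separation $d$ is

$$
\mathcal O(d)=\int_0^{2\pi}\frac{d\theta}{2\pi}\ \mathbb E\,\big|\langle\sigma^x_0\sigma^x_d\rangle\big| .
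$$

For almost every $\theta$, the phase average equals the spatial average by the ergodic theorem. The average $\mathbb E$ draws eigenstates with their Gibbs weights at inverse temperature $0\le\beta<\infty$. The $s_\alpha$ are then independent, and each value has probability at least $p=(1+e^{\beta E_1})^{-1}$.

*Standard facts:* We use the following.

- **(F1)** Any $n$ consecutive points $\theta+jQ$ are $c/n$-separated and $C/n$-dense on the circle, with discrepancy $O(n^{-1}\log n)$. Successive continued fraction denominators have bounded ratio [18]. By Fourier expansion, the sum of an analytic function over these points is $n$ times its mean plus $O(1)$. In particular, $f_0\cdots f_{n-1}\asymp b^n$.
- **(F2)** The Lyapunov exponent of an analytic matrix function is convex in $\epsilon$ and continuous in the function [10, Theorem 1.5]. In $SL(2,\mathbb C)$, it is piecewise linear in $\epsilon$ with integer slopes [9].
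- **(F3)** Suppose that the two exponents of an analytic, possibly singular, $2\times2$ matrix function differ on a line, and that the larger is affine in $\epsilon$ near it. Then the function is *dominated* there [10, Theorem 1.2]: it has everywhere transverse invariant fast and slow directions, and it does not annihilate the fast one. These directions persist under perturbation and depend holomorphically on $\theta$ and on parameters. For $T$, they give the solutions that decay exponentially to the left and to the right. Domination of $T$ at $\epsilon=0$ implies $E\notin\Sigma$.
- **(F4)** $\limsup_n n^{-1}\log\max_\theta\|T_n\|\le L(E)$ [19].

*Statement of results:* Let $\mathcal G\subset\mathcal F$ be the set of couplings at which $L>0$ on all of $\Sigma$. We prove the following.

1. In $\mathcal F$, $L(E)\ge\log(A/2)$ at every energy. Hence $\mathcal G$ contains the wedge $J>A>2$.

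2. In $\mathcal G$, the modes are exponentially localized and complete for almost every $\theta$. For all $d\ge C\xi_*$,
$$
c\,\frac{\bar\xi-1}{\log\xi_*}\ \le\ -\log\mathcal O(d)\ \le\ C\,\bar\xi\,\log^2\xi_* . \tag{5}
$$

3. There is a $J_0$, independent of $Q$, with the following property. For each $J\ge J_0$ there is an $A_c$ such that $(J,A)\in\mathcal G$ exactly when $A_c<A<J$. For small $\delta=A-A_c>0$ and all $d\ge C/\delta$, $\mathcal O(d)$ obeys Eq. (1) with some $\kappa=\kappa(Q,J)>0$. For $0<A<A_c$, the same correlator in open chains decays exponentially with $d$ in the thermodynamic limit.

## III. Ground state symmetry breaking

We need a bound on the ground state order that is uniform in $\theta$. The ground state has $\Gamma^0=D(D^TD)^{-1/2}$. As $x^{-1/2}$ is analytic on $[E_0^2,E_1^2]$, polynomial approximation gives $|\Gamma^0_{jk}|\le Ce^{-c|j-k|}$. Set $Y=1_I\Gamma^01_{I^c}$, where $1_I$ projects onto $I$. Then $(\det\Gamma^0_I)^2=\det(1-YY^T)$, and the Hilbert-Schmidt norm obeys $\|Y\|_2\le C$.

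Let $v$ be a unit vector supported on $j<0$. The vector $u=(D^T)^{-1}v$ is also supported there, with $\|u\|\le1/E_0$ and $\langle u,\Gamma^0v\rangle\ge1/E_1$. If instead $v$ is supported on $j\ge d$, so is $u=Dv$, with $\|u\|\le E_1$ and $\langle u,\Gamma^0v\rangle\ge E_0$. In either case, $\Gamma^0v$ has weight at least $(E_0/E_1)^2$ outside $I$.

The block of $Y^TY$ coupling the two half-lines is exponentially small in $d$. Thus $\|Y\|^2\le1-c$ for $d\ge C$, and

$$
(\det\Gamma^0_I)^2\ge\exp\left(-\frac{\|Y\|_2^2}{1-\|Y\|^2}\right)\ge c . \tag{6}
$$

## IV. Localization of excitations

### A. The Lyapunov exponent

Let $\tilde L(\epsilon)$ be the exponent of $S$, so that $L(E,\epsilon)=\tilde L(\epsilon)-\log b$ for $|\epsilon|<\epsilon_0$. As $\epsilon\to\infty$, $e^{2i\theta}S\to\operatorname{diag}(-A^2/4,0)$. By (F2), the slope of $\tilde L$ is at most 2, and we have Herman's bound [20],

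$$
\tilde L(\epsilon)\ge2\log(A/2)+2\epsilon=2\log b+2(\epsilon-\epsilon_0). \tag{7}
$$

At $\epsilon=0$, this is too weak when $J$ is large. We improve it by showing that *the slope is at most 1 on $(0,\epsilon_0)$*.

Suppose not. Then $\tilde L$ is affine on $(\epsilon_1,\infty)$ for some $\epsilon_1<\epsilon_0$. For $\epsilon\ge\epsilon_0$, the sum of the two exponents of $S$ is the mean of $\log|f^2|$. This equals the right side of Eq. (7), which is positive. The two exponents therefore differ, and $S$ is dominated on every line $\epsilon\ge\epsilon_0$.

Take $\theta=\pi+i\epsilon$ with $\epsilon>\epsilon_0$. Here $f_{-j}=\overline{f_j}$, so Eq. (3) is invariant under the reflection

$$
(u_j,v_j)\to(\overline{v_{-j}},\overline{u_{-j}}).
$$

Let $(u,v)$ be the solution that decays to the right. Its reflection decays to the left, and so is linearly independent of it. This forces $|v_0|\ne|u_0|$.

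On the other hand, Eq. (3) gives

$$
\frac{v_0}{u_0}=\frac{f_0}{E-m},
$$

where $(m,1)$, with $m\in\mathbb C\cup\{\infty\}$, is the slow direction at $\theta+Q$. As $\epsilon\to\infty$, we have $m\to0$ and $|f_0|\to\infty$, so the ratio diverges. At $\epsilon=\epsilon_0$, $f_0$ vanishes and the range of $S(\theta)$ is spanned by $(E,1)$. This must be the fast direction at $\theta+Q$, so $m\neq E$, and the ratio tends to zero as $\epsilon\downarrow\epsilon_0$. By continuity, $|v_0/u_0|=1$ somewhere in between, a contradiction.

It follows that

$$
L(E)\ge\tilde L(\epsilon_0)-\epsilon_0-\log b\ge\log(A/2),
$$

which is result 1. CL observed localization at $A>2$ numerically.

The slope bound has a second consequence. Fix $\epsilon\in(0,\epsilon_0)$ and let $\lambda(E)=L(E,\epsilon)-\epsilon$, so that $\lambda\le L$. If $E\in\Sigma$ and $L(E)>0$, then (F3) excludes slope 0 at the origin, and the slope is 1 throughout $(0,\epsilon_0)$. Hence

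$$
L(E)=\max\{0,\lambda(E)\}\quad\text{on }\Sigma. \tag{8}
$$

Let $\mathcal K$ be the closure of the set of $(E,J,A)$ with $E\in\Sigma$, $L(E)>0$ and couplings in our compact set. By continuity, $L(E,\epsilon)=L(E)+\epsilon$ on $\mathcal K$. Thus $T$ is dominated on each line $0<\epsilon<\epsilon_0$, *even at the critical points of $\mathcal K$*, and $\lambda$ is real analytic near $\mathcal K$. If $E\in\Sigma$ has $L(E)>0$ and $E'$ is nearby, then $L(E)-L(E')\le\lambda(E)-\lambda(E')$. We conclude that

$$
|L(E)-L(E')|\le C|E-E'|\quad\text{on }\Sigma. \tag{9}
$$

### B. The wavefunctions

We need three estimates that do not degrade as $L\to0$. The first two hold for all real $\theta$ and all $E$ in a bounded real interval, and are derived in Appendix A. There is a constant $B$ such that

$$
\|T_n\|\le C(1+|n|)^Be^{|n|L(E)} . \tag{10}
$$

Moreover, no solution can concentrate on scales below $\xi$. For each $K$ there is a $C_K$ such that every solution and all intervals $I_1\subset I_2$ satisfy

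$$
\sum_{j\in I_2}|X_j|^2\le C_K\sum_{j\in I_1}|X_j|^2\qquad\text{if } |I_2|\le K|I_1|\text{ and }|I_1|L(E)\le K. \tag{11}
$$

The third estimate gives decay beyond $\xi$. Define

$$
\rho(\theta)=\inf_{k\in\mathbb Z}(1+|k|)^2|\sin(\theta+kQ/2)| .
$$

The phases with $\rho<t$ have measure at most $Ct$. In Appendix B, we show that for parameters in $\mathcal K$, sites $x\le0\le y$ and $n=y-x$, every solution obeys

$$
\min\{|X_x|,|X_y|\}\le\rho(\theta)^{-2}\,e^{-nL/4+C\log^2(n+2)}\max_{x-n\le j\le y+n}|X_j| . \tag{12}
$$

Taking $x=0$ or $y=0$, we see that a polynomially bounded solution decays exponentially if $L>0$ and $\rho>0$. Such solutions exist at spectrally almost every energy, by Schnol's theorem [21]. In $\mathcal G$, the modes are therefore localized and complete for almost every $\theta$.

### C. Large $J$

Set $\tau=1/J$, $t=E/J$ and $\zeta=(A/2J)e^{-i\theta}$, so that $f/J=1+\zeta+\tau^2A^2/4\zeta$. We evaluate $\lambda$ on the circle $|\zeta|=1/2$, which is the line $\epsilon=\log(J/A)<\epsilon_0$. The direction $(1,\tau y(\theta))$ is invariant under $S$, with multiplier $J^2\mu$, if

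$$
y(\theta+Q)=\frac{t-\tau^2y(\theta)}{\mu(\theta)},\qquad\mu=t^2-(f/J)^2-\tau^2t\,y .
$$

At $\tau=0$, we have $\mu=(t-1-\zeta)(t+1+\zeta)$, which is bounded away from zero for complex $|t-1|\le1/4$. For complex $|A|\le4$ and small $|\tau|$, the equation for $y$ is thus a contraction on a ball of continuous functions, uniformly in $Q$. Its solution is holomorphic in $(\tau^2,t,A)$.

For real parameters, Jensen's formula gives the mean of $\log|\mu|$ as $\log|\zeta|+\log(1+t)+O(\tau^2)$. The corresponding exponent of $T$ is positive, so it is the larger one. Using $\log b=\log J+O(\tau^2)$, we obtain

$$
\lambda=\log\frac{A(E+J)}{2J}+O(J^{-2}). \tag{13}
$$

By Cauchy's estimates, the $t$ and $A$ derivatives of the error are also $O(J^{-2})$. For $0<A\le3$, the spectrum lies in $[J-4,J+4]$. On this interval, for $J\ge J_0$,

$$
\frac1{3J}\le\partial_E\lambda\le\frac1J,\qquad\partial_A\lambda=\frac1A+O(J^{-2}).
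$$

Thus there is at most one mobility edge, and the high energy modes localize first, as CL found numerically.

The band edge $E_0(A)$ is 1-Lipschitz in $A$. Therefore $\lambda(E_0(A),A)$ increases strictly on $(0,3]$, from $-\infty$ to a positive value. Let $A_c=1+O(1/J)$ be its zero. By Eq. (8) and result 1, $(J,A)\in\mathcal G$ exactly when $A_c<A<J$. For $0<\delta=A-A_c\le1$,

$$
L(E)\asymp\delta+\frac{E-E_0}J\quad\text{on }\Sigma, \tag{14}
$$

with constants independent of $J$. In particular, $\xi_*\asymp1/\delta$.

## V. Excited state Ising glass order

### A. Upper bound

Modes with weight on both sides of an end of $I$ reduce the correlator. To quantify this, let

$$
U_{\alpha\alpha'}=\langle u^\alpha,1_Iu^{\alpha'}\rangle,\qquad V_{\alpha\alpha'}=\langle v^\alpha,1_Iv^{\alpha'}\rangle,\qquad P_\alpha=\tfrac12(U_{\alpha\alpha}+V_{\alpha\alpha}).
$$

Both $U$ and $V$ are projections of rank $d$, and $\|\Gamma_I\|_2^2=\sum s_\alpha s_{\alpha'}U_{\alpha\alpha'}V_{\alpha\alpha'}$. Applying $x\le e^{x-1}$ to the squared singular values of $\Gamma_I$ gives

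$$
|\det\Gamma_I|\le e^{-(d-\|\Gamma_I\|_2^2)/2}=\exp\Big[-\sum_{\alpha\alpha'}w_{\alpha\alpha'}(s_\alpha s_{\alpha'})\Big], \tag{15}
$$

where $w_{\alpha\alpha'}(\pm)=\frac14(U_{\alpha\alpha'}\mp V_{\alpha\alpha'})^2$. Since $U^2=U$, $V^2=V$ and $w_{\alpha\alpha}(-)=P_\alpha^2$, we have the sum rule

$$
w_{\alpha\alpha}(+)+\sum_{\alpha'\ne\alpha}\big[w_{\alpha\alpha'}(+)+w_{\alpha\alpha'}(-)\big]=P_\alpha(1-P_\alpha).
$$

Let $\Lambda=\sum_\alpha P_\alpha(1-P_\alpha)$. Given a set $\mathcal A$ of modes and $\alpha\in\mathcal A$, let $y_\alpha\le1/4$ be the left side of the sum rule with $\alpha'$ restricted to lie outside $\mathcal A$. If each mode joins $\mathcal A$ independently with probability $1/2$, the mean of $\sum_{\alpha\in\mathcal A}y_\alpha$ is at least $\Lambda/4$. Fix a set $\mathcal A$ for which the sum is at least this large.

In Eq. (15), keep only the terms with $\alpha\in\mathcal A$ and either $\alpha'=\alpha$ or $\alpha'\notin\mathcal A$. Conditioned on the signs outside $\mathcal A$, the contributions of different $\alpha$ are independent and nonnegative. Each is at least $y_\alpha/2$ for one value of $s_\alpha$. Hence

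$$
\mathbb E|\det\Gamma_I|\le\prod_{\alpha\in\mathcal A}\big[1-p(1-e^{-y_\alpha/2})\big]\le e^{-p\Lambda/16}. \tag{16}
$$

We next bound $\Lambda$ from below. Fix an integer $1\le R<d$ and let $\Omega=\{E\in\Sigma:L(E)\le1/R\}$. Let $\Omega'$ be its closed $1/R$-neighborhood in $\Sigma$. By Eq. (9), $L\le C/R$ on $\Omega'$.

We have $2P_\alpha\ge\sum_{j=1}^R|X_j^\alpha|^2$ and $2(1-P_\alpha)\ge\sum_{j=-R}^{-1}|X_j^\alpha|^2$. Applying Eq. (11) to both sums gives, for a large constant $K$,

$$
\Lambda\ge c\sum_{\alpha:\,E_\alpha\in\Omega'}\ \sum_{|j|\le KR}(u_j^\alpha)^2\ge c\,R\,N(\Omega). \tag{17}
$$

The last step is immediate on average over $\theta$, and Appendix C proves it for every $\theta$. Combining Eqs. (16) and (17),

$$
\mathcal O(d)\le\exp\big[-c\,R\,N\{\xi\ge R\}\big]\qquad(1\le R<d). \tag{18}
$$

Finally,

$$
\bar\xi\le1+\sum_{1\le R\le\xi_*}N\{\xi\ge R\}\le1+2\log\xi_*\,\max_{R\le\xi_*}R\,N\{\xi\ge R\},
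$$

which gives the left inequality in Eq. (5).

Equation (18) also holds throughout $\mathcal F$ for open chains, in the sense of the upper limit as both ends recede to infinity. Their modes solve Eq. (3) away from the ends, so Eqs. (11) and (16) apply. In Eq. (17), we replace $\Omega'$ by the larger open set $\{L<2C/R\}$. The local spectral measures converge weakly to those of the infinite chain, so the lower limit of the weight of this set is at least that of $\Omega'$.

### B. Lower bound

Now take the couplings in $\mathcal G$. We show that an eigenstate retains the ground state order if the modes that reach the ends of $I$ are empty.

Let the center $x_\alpha$ be the leftmost maximum of $|X_j^\alpha|$. By translation covariance, the phase averaged number of modes with center at a given site and energy in a set $\Omega$ is $N(\Omega)$. Indeed, $N(\Omega)$ is the mean of $\sum_{E_\alpha\in\Omega}(u_0^\alpha)^2$. Sorting this sum by centers and translating each center to the origin replaces $(u^\alpha_0)^2$ by $\sum_j(u^\alpha_j)^2=1$.

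Let $d_\alpha=\min\{|x_\alpha|,|x_\alpha-d|\}$. Given $K$, choose $K'$ so large that

$$
e^{-nL/4+C\log^2(n+2)}\le\xi_*^{-K}e^{-n/8\xi_*}\qquad\text{for } n\ge K'\xi(E)\log^2\xi_* .
$$

This is possible uniformly, because $n\le(nL)\xi_*$ and $nL\ge K'\log^2\xi_*$. Call a mode *near* if $d_\alpha<K'\xi(E_\alpha)\log^2\xi_*$, and *far* otherwise. By Markov's inequality, at least half of all phases satisfy the following three conditions, with constants independent of $K$:

- $\rho(\theta)\ge c$ and $\rho(\theta+dQ)\ge c$;
- there are at most $CK'\bar\xi\log^2\xi_*$ near modes;
- $\sum_\alpha e^{-d_\alpha/8\xi_*}\le C\xi_*$.

Fix such a phase. For a far mode, apply Eq. (12), with origin at $0$ or $d$, to its center and each site across that end of $I$. This gives

$$
\sum_{\text{far}}\|1_Iv^\alpha\|\,\|1_{I^c}v^\alpha\|\le C\xi_*^{1/2-K}\sum_\alpha e^{-d_\alpha/8\xi_*}\le C\xi_*^{3/2-K}. \tag{19}
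$$

Write $\Gamma=\Gamma^0Z$ with $Z=1-2\sum_{s_\alpha=-1}v^\alpha(v^\alpha)^T$. In trace norm,

$$
\big\|\Gamma_I\Gamma_I^T-\Gamma^0_I(\Gamma^0_I)^T\big\|_1\le\|[Z,1_I]\|_1\le4\sum_{s_\alpha=-1}\|1_Iv^\alpha\|\,\|1_{I^c}v^\alpha\| .
$$

The determinants of two contractions differ by at most the trace norm of their difference, since the adjugate of a contraction has norm at most one. As $\xi_*\ge e$, we can fix $K$ so that Eqs. (6) and (19) give $|\det\Gamma_I|\ge c$ whenever all near modes are empty. This event has probability at least $p^{C\bar\xi\log^2\xi_*}$. Thus

$$
\mathcal O(d)\ge\exp(-C\bar\xi\log^2\xi_*)
$$

at arbitrarily large $d$, which completes the proof of result 2.

### C. The melting transition

Fix $J\ge J_0$. Let $\nu(\eta)=N([E_0,E_0+\eta])$ be the integrated density of states at $A=A_c$, measured from the band edge. Changing $A$ by $\delta$ changes $D$ by at most $\delta$ in norm, and so moves each quantile of $N$ by at most $\delta$. Equation (14) then gives

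$$
\bar\xi\asymp\int\frac{d\nu(\eta)}{\delta+\eta/J}. \tag{20}
$$

For $\delta\gtrsim1/J$, we recover $\bar\xi\asymp1/\delta$, the scaling used by CL. Closer to the transition, the band edge controls the integral. In Appendix D, we show that for some $0<\kappa\le1/4$ and all small $\eta$,

$$
c\,\eta^{1/2}\le\nu(\eta)\le C\eta^{2\kappa}. \tag{21}
$$

The lower bound holds at the band edge for all couplings in $\mathcal F$.

The upper bound in Eq. (21) gives $\bar\xi\le C\delta^{-1+2\kappa}$. By Eq. (5),

$$
-\log\mathcal O\le C\delta^{-1+2\kappa}\log^2(1/\delta)\le C\delta^{-1+\kappa}.
$$

In the other direction, take $R=\lfloor c/\delta\rfloor$ in Eq. (18). By Eq. (14), every mode with $E\le E_0+\delta$ has $\xi\ge R$. The lower bound in Eq. (21) then gives $-\log\mathcal O\ge c\delta^{-1/2}$. This proves Eq. (1).

For $A<A_c$, the exponent $L$ vanishes on the spectrum near $E_0$, so $N\{L=0\}>0$. The open chain form of Eq. (18), with $R=d-1$, gives exponential decay. This completes the proof of result 3.

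We end by relating the singularity to the dynamical exponent. Suppose that the critical band edge scales as $\nu(\eta)=\eta^{1/z+o(1)}$. Equation (21) forces $2\le z<\infty$, and Eqs. (5) and (20) give

$$
\mathcal O=\exp\left[-\delta^{-(1-1/z)+o(1)}\right]. \tag{22}
$$

Equation (1) does not require $z$ to exist, and numerical work indicates that band edge scaling need not be a pure power at general wavevectors [22]. For the golden mean Aubry-André model, Ref. [23] reports $z=2.37\pm0.03$. If the present band edge shares this value, as universality suggests, the exponent in Eq. (22) is about $0.58$. We have not proved this identification.

## VI. Conclusions

We have proved that quasiperiodic modulation protects Ising order in excited eigenstates at every positive temperature. The strength of the order is set by the mean localization length. At large finite exchange, this length diverges more slowly than the largest one, so the essential singularity is weaker than the Aubry-André limit suggests. The mean length crosses over between the two behaviors at $\delta\sim h/J$.

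Several questions remain. Equation (5) holds along the whole melting line inside $\mathcal F$, but we have located the last modes to localize only for $J\ge J_0$, and we have not computed $J_0$. The same melting law would follow at smaller $J$ if the modes first delocalize at the band edge, with $L$ linear in the detuning and the energy there.

Our bounds do not cover $A_J\ge J$, where the chain has arbitrarily weak bonds and Eq. (11) can fail. Nor do they address interactions between the fermions, which CL expect to cut off the singularity.

## Appendix A: Solutions below the localization length

We derive Eqs. (10) and (11). For any interval $I$, define

$$
M_I=\sum_{j\in I}T_j^TT_j,\qquad g_I=\det M_I,
$$

so that $\sum_{j\in I}|X_j|^2=\langle X_0,M_IX_0\rangle$. The bilinear form $(M,M')=\frac12\operatorname{tr}[\operatorname{adj}(M)M']$ is symmetric, is nonnegative on positive matrices, and has $(M,M)=\det M$. Hence

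$$
g_I=\frac12\sum_{i,j\in I}\|T_{i\to j}\|_2^2 . \tag{A1}
$$

Write $g_n(\theta)$ for $g_{[0,n)}$ and let $G(n)=\max_\theta g_n(\theta)$, which increases with $n$. Translating an interval by $k$ shifts $\theta$ by $kQ$. By (F1), replacing each denominator $f_k$ in Eq. (A1) by $b$ changes $g_n$ by a bounded factor. Thus $g_n\asymp F_n$, where $F_n$ is a positive trigonometric polynomial of degree at most $4n$.

*Four blocks:* Any four real positive $2\times2$ matrices satisfy

$$
(M_1,M_3)(M_2,M_4)\le2(M_1,M_2)(M_3,M_4)+2(M_1,M_4)(M_2,M_3). \tag{A2}
$$

By multilinearity, it suffices to take $M_k=x_kx_k^T$. Then $(M_k,M_l)=\frac12(x_k\wedge x_l)^2$, and Eq. (A2) follows by squaring the Plücker identity.

For $n\ge3$, let $q$ be the largest continued fraction denominator of $Q/2\pi$ with $q\le n/3$. Then $q\ge cn$ and $\operatorname{dist}(qQ,2\pi\mathbb Z)\le6\pi/n$. Split $[0,n+q)$ into four consecutive intervals with Gram matrices $M_1,\dots,M_4$. Give the outer two length $q$ and the inner two length at least $q$.

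Two adjacent intervals have total length at most $n-q$. With $G_\pm=G(n\pm q)$, we therefore have $2(M_k,M_{k+1})\le G_-$ and $2(M_k,M_l)\le G_+$ for $k\ne l$. Also,

$$
g_n(\theta)\le2G_-+2(M_1,M_3),\qquad g_n(\theta+qQ)\le2G_-+2(M_2,M_4).
$$

Multiplying these and using Eq. (A2) with $G_-\le G_+$,

$$
g_n(\theta)\,g_n(\theta+qQ)\le16\,G_-G_+ . \tag{A3}
$$

Let $\theta_n$ maximize $F_n$, and set $\Phi(w)=F_n(\theta_n+w/n)/F_n(\theta_n)$. This function is entire, with $\Phi(0)=1$ and $|\Phi(w)|\le e^{4|\operatorname{Im}w|}$. The functions with these properties form a compact family. The quantity $\sup_{w\in\mathbb R}|\Phi(w)\Phi(w+t)|$ is positive and lower semicontinuous in $(\Phi,t)$. It is thus bounded below on this family for $|t|\le6\pi$.

Consequently, the left side of Eq. (A3) is at least $cG(n)^2$ for some $\theta$. We obtain the approximate convexity

$$
G(n)^2\le C\,G(n-q)\,G(n+q). \tag{A4}
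$$

*Maximum principle:* Take $\sigma>2L$ and let $\Psi(n)=\log G(n)-\sigma n-B\log n$. Since $q\ge cn$, Eq. (A4) shows that for a large constant $B$,

$$
\Psi(n+q)+\Psi(n-q)-2\Psi(n)\ge-C+B(q/n)^2>0\qquad(n\ge3).
$$

By (F4), $\Psi(n)\to-\infty$, so $\Psi$ attains its maximum over $n\ge m$ at some $n_*$. The last inequality forces $n_*<3$ or $n_*-q<m$, and in either case $n_*\le2m$. Letting $\sigma\downarrow2L$, we find

$$
G(n)\le G(2m)\,(n/m)^B\,e^{2nL}\qquad(n\ge m\ge1). \tag{A5}
$$

As $\|T_n\|^2\le G(|n|+1)$, the case $m=1$ gives Eq. (10).

*Uniformity in the phase:* By Bernstein's inequality, $F_n\ge\frac12\max F_n$ on an arc of length $1/4n$. The orbit enters this arc within $Cn$ steps. Hence there is a constant $K_1$ such that $g_I\ge cG(n)$ whenever $|I|\ge K_1n$, for every $\theta$.

Let $I_1\subset I_2$ be as in Eq. (11). If $|I_1|\ge2K_1$, Eq. (A5) with $m=\lfloor|I_1|/2K_1\rfloor$ gives $g_{I_2}\le C_Kg_{I_1}$. For shorter $I_1$, this holds because $g_{I_1}\ge1$ and $|I_2|$ is bounded. The two eigenvalues of $M_{I_1}^{-1}M_{I_2}$ are at least one, and their product is at most $C_K$. Thus $M_{I_2}\le C_KM_{I_1}$, which is Eq. (11).

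## Appendix B: Solutions beyond the localization length

We derive Eq. (12). We may assume that $\rho>0$ and that $n$ is large, as bounded $n$ can be absorbed in $C$. Let

$$
W_n(\theta)=(T_n)_{11}\big(\theta-\tfrac{n-1}2Q\big).
$$

The product $(T_n)_{11}f_0\cdots f_{n-1}$ is the characteristic polynomial of the hopping chain with bonds $f_0,1,f_1,\dots,1,f_{n-1}$. It is unchanged by reversing the chain, so $W_n$ is even. Hence $W_n$ is a holomorphic function of $\zeta=2\cos\theta$ on and inside the ellipse corresponding to $\operatorname{Im}\theta=\epsilon$, for any $0<\epsilon<\epsilon_0$.

*Counting zeros:* Fix a point of $\mathcal K$. In the strip $0<\operatorname{Im}\theta<\epsilon_0$, write the fast and slow directions as $(1,m_+)$ and $(m_-,1)$. Neither coordinate axis is invariant, because $E\ne0$. Thus $m_\pm$ are meromorphic, and we can choose a line $\operatorname{Im}\theta=\epsilon$ free of their poles. On it, $1-m_+m_-\ne0$ by transversality.

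Let $\mu(\theta)$ be the multiplier of $T$ on $(1,m_+)$. Decomposing $(1,0)$ along the two directions gives

$$
(T_n)_{11}(\theta)=\frac{\prod_{j=0}^{n-1}\mu(\theta+jQ)}{1-m_+(\theta)m_-(\theta)}+O(e^{-cn}).
$$

The mean of $\log|\mu|$ is $L+\epsilon$ on all nearby lines, so $\mu$ has the same winding number as $e^{-i\theta}$. By (F1) and the argument principle, there is a constant $s\ge1$ such that

$$
|W_n|\ge c\,e^{n(L+\epsilon)}\text{ on the ellipse},\qquad W_n\text{ has at most }n+s\text{ zeros inside}. \tag{B1}
$$

The same line works for nearby points of $\mathcal K$. By compactness, finitely many lines suffice, and the constants are uniform.

*Interpolation:* Consider the boxes $[a,a+n]$ whose midpoint is within $n/4+s$ of $x$ or of $y$. The indices $a$ form two disjoint runs, and their number $n'$ satisfies $n+s<n'\le n+4s+2$. We have $(T_{a\to a+n})_{11}=W_n(\theta_a)$, where $\theta_a=\theta+(a+\frac{n-1}2)Q$.

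Set $\zeta_a=2\cos\theta_a$ and $\Pi(\zeta)=\prod_a(\zeta-\zeta_a)$. By (F1), $|\Pi|\le Ce^{n\epsilon}$ on the ellipse. Further,

$$
|\Pi'(\zeta_a)|=\prod_{a'\ne a}\Big|2\sin\frac{\theta_a-\theta_{a'}}2\Big|\,\Big|2\sin\frac{\theta_a+\theta_{a'}}2\Big| .
$$

This consists of four products along orbit segments, with the terms $a'=a$ omitted. The function $\max\{\log|2\sin(t/2)|,-2\log n\}$ has nonnegative mean and variation $O(\log n)$. By Koksma's inequality [18], its sum along each segment is at least $-C\log^2n$. The truncation affects at most one term in each segment.

The factors of difference type are at least $c/n$. Those of sum type are at least $c\rho/n^2$, because $|a|,|a'|\le Cn$. Therefore $|\Pi'(\zeta_a)|\ge\rho^2e^{-C\log^2n}$.

Now consider the Lagrange interpolant

$$
\widehat W(\zeta)=\sum_aW_n(\theta_a)\frac{\Pi(\zeta)}{(\zeta-\zeta_a)\Pi'(\zeta_a)} .
$$

The difference $W_n-\widehat W$ has at least $n'>n+s$ zeros inside the ellipse. By Rouché's theorem and Eq. (B1), $|\widehat W|\ge|W_n|$ somewhere on the ellipse. It follows that for some box,

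$$
|W_n(\theta_a)|\ge\rho^2\,e^{nL-C\log^2n}. \tag{B2}
$$

*Decay:* In this box, every solution can be written in terms of its boundary values as

$$
W_n(\theta_a)X_j=u_{a+n}\,T_{a\to j}\binom10+v_{a-1}\,T_{a+n\to j}\binom01 .
$$

One of $j=x$ and $j=y$ lies within $3n/4+s$ of both ends. Inserting Eqs. (10) and (B2) gives Eq. (12).

## Appendix C: Local density of states

We prove the last step of Eq. (17) by a localized form of the Davis-Kahan argument [24]. Let $H_\theta=DD^T$. Let $\mathcal P_\theta$ and $\mathcal P'_\theta$ be the spectral projections of $H_\theta^{1/2}$ on $\Omega$ and $\Omega'$.

Take $\ell=K_2R$ with $K_2$ a large integer, and define

$$
\chi_j=\max\{0,1-|j|/\ell\},\qquad r(\theta)=\|\chi\mathcal P_\theta\|_2^2,\qquad r_*=\sup_\theta r(\theta).
$$

Averaging over $\theta$ shows that $r_*\ge c\ell N(\Omega)$. Choose $\theta_0$ with $r(\theta_0)\ge r_*/2$. For $|\theta-\theta_0|\le1/\ell$, set $\Delta=(1-\mathcal P'_\theta)\chi\mathcal P_{\theta_0}$. Then

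$$
H_\theta\Delta-\Delta H_{\theta_0}=(1-\mathcal P'_\theta)(H_\theta\chi-\chi H_{\theta_0})\mathcal P_{\theta_0}.
$$

The middle factor on the right has norm at most $C/\ell$ and is supported on $[-\ell,\ell]$. The indicator of this interval is at most twice the sum of three translates of $\chi^2$. The right side thus has Hilbert-Schmidt norm at most $C\sqrt{r_*}/\ell$.

Left multiplication by $H_\theta$ and right multiplication by $H_{\theta_0}$ are commuting self-adjoint operators on the Hilbert-Schmidt class. On the spectral subspace containing $\Delta$, their values differ by at least $2E_0/R$. Hence $\|\Delta\|_2^2\le Cr_*/K_2^2\le r_*/4$, and

$$
\|\mathcal P'_\theta\chi\|_2^2\ge\|\mathcal P'_\theta\chi\mathcal P_{\theta_0}\|_2^2=r(\theta_0)-\|\Delta\|_2^2\ge r_*/4 .
$$

By (F1), any phase comes within $1/\ell$ of $\theta_0$ after a translation by at most $C\ell$ sites. Therefore $\operatorname{tr}(1_{[-KR,KR]}\mathcal P'_\theta)\ge cRN(\Omega)$ for every $\theta$, once $K$ is large.

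## Appendix D: Density of states at the band edge

*Lower bound:* The operator $H_\theta-E_0^2$ is nonnegative and has $0$ in its spectrum. Choose a unit vector $\varphi$ in which its expectation is at most $n^{-2}$. Take a partition of unity $\sum_k\chi_k^2=1$, with each $\chi_k$ supported on $n$ consecutive sites and $\sum_k[\chi_k(j+1)-\chi_k(j)]^2\le C/n^2$. The IMS localization formula [21] gives

$$
\Big\|\sum_k\chi_kH_\theta\chi_k-H_\theta\Big\|\le C/n^2 .
$$

Thus one of the normalized vectors $\chi_k\varphi$ has expectation at most $C/n^2$.

Hold this vector fixed and vary $\theta$. The expectation of $H_\theta-E_0^2$ is nonnegative with bounded second derivative, so its square root is Lipschitz. It therefore stays below $C/n^2$ on an arc of length $1/n$.

By (F1), every stretch of $Cn$ sites contains a translate of the vector that satisfies this bound. Translates with nonadjacent, disjoint supports are not coupled by $H_\theta$. The min-max principle gives $N([E_0,E_0+C/n^2])\ge c/n$, which is the lower bound in Eq. (21).

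*Upper bound:* At $A=A_c$, we have $L(E_0)=0$. Equation (10) gives $\|T_k\|\le Cn^B$ for $k\le n$ at this energy. Moving the energy to $E_0+i\eta$ changes each step by $O(\eta)$. Expanding the product in this perturbation,

$$
\|T_n(E_0+i\eta)\|\le Cn^B(1+Cn^B\eta)^n .
$$

With $n=\lfloor\eta^{-1/(B+1)}\rfloor$, subadditivity gives $L(E_0+i\eta)\le Cn^{-1}\log n$.

The Thouless formula [21] for the Majorana chain reads

$$
L(E)=\int\log|E^2-E'^2|\,dN(E')-\log b .
$$

On replacing $E_0$ by $E_0+i\eta$, the integrand increases for every $E'$. It increases by at least $\frac12\log2$ when $E'\le E_0+\eta$. Hence $\nu(\eta)\le Cn^{-1}\log n$, which gives the upper bound in Eq. (21) for any $2\kappa<1/(B+1)$.
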